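# Tight fairness guarantees for best responses in three-agent envy cycle elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amanatidis, Birmpas and Reiffenhäuser proved that, with three agents, best responses in Preferred-Item and Best-Item envy cycle elimination are 1/4-EF1 for subadditive valuations and 1/3-EF1 for additive ones. They left open whether the Priority variant has any guarantee. We show that the exact subadditive factor is 1/3 for both Preferred-Item and Priority. The same holds for Best-Item apart from one exceptional case. For additive valuations we obtain 3/8 for Best-Item, and 1/2 for Preferred-Item after changing one tie-breaking rule.

## 1. Setting and results

A finite set $M$ of goods is divided among agents $1,2,3$. Agent $a$ has a true valuation $v_a$, and bids a valuation $f_a$ and a preference list. In the *additive model* all true and reported valuations are additive. In the *subadditive model* they are monotone, subadditive and zero on $\emptyset$. "Envy" always refers to the bids. We write $X+g$ and $X-g$ for adding and removing an item.

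Envy cycle elimination (E-C-E) [2] starts with empty bundles and repeats the following step.

1. Select the smallest-index source of the envy graph that has an outgoing edge. If there is none, the graph, being acyclic, is edgeless, and agent 1 is selected.
2. The selected agent picks an available item. Under **Priority** it is the next item in a fixed order. Under **Preferred-Item** it is the first on the agent's list. Under **Best-Item** it has maximum reported marginal value, with ties broken by the fixed order.
3. While there is an envy cycle, rotate the bundles along the first cycle in a fixed order of cycles.

These are the mechanisms of [1]. Our results hold for every order of cycles. We also consider **Oldest-First**, which differs from Preferred-Item only at edgeless steps. There it selects the holder of the least recently enlarged bundle (empty bundles first, ties by index).

An allocation is *$\alpha$-EF1 for $i$* if every nonempty $A_j$ contains an item $g$ with $v_i(A_i)\ge\alpha\,v_i(A_j-g)$.

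### Previous results

The best guarantees known to us for these mechanisms are due to Amanatidis, Birmpas and Reiffenhäuser [1, Theorem 4.11]. Under Best-Item and Preferred-Item, a best response is 1/3-EF1 in the additive model and 1/4-EF1 in the subadditive model. They show that no positive factor is possible for four or more agents. They ask whether their factor 1/3 can be improved, and whether Priority has any guarantee for three agents.

For comparison, additive best responses in Round-Robin are 1/2-EF1, while exact EF1 can fail [3, 4].

### New results

**Theorem 1.** Let agent $i$ play a best response. Under Priority and Preferred-Item, in either model, the allocation is 1/3-EF1 for $i$. The same holds under Best-Item in the subadditive model, unless $i=2$ and agent 3 makes a first pick before agent 2 does.

The exception cannot occur if agent 2 bids a positive value on every item.

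**Theorem 2.** In the subadditive model, each of Priority, Preferred-Item and Best-Item has an instance with a pure Nash equilibrium that is not $\alpha$-EF1 for agent 3 for any $\alpha>1/3$.

**Theorem 3.** In the additive model, a best response of agent $i$ gives an allocation that is

- (a) 1/2-EF1 for $i$ under Oldest-First, and also under Preferred-Item if $i=1$;
- (b) 3/8-EF1 for $i$ under Best-Item.

| Mechanism and model | [1] | This paper |
|---|---|---|
| Preferred-Item, subadditive | 1/4 | **1/3, optimal** |
| Priority, subadditive | open | **1/3, optimal** |
| Best-Item, subadditive | 1/4 | **1/3, optimal**, outside the exception |
| Priority, additive | open | **1/3** |
| Best-Item, additive | 1/3 | **3/8** |
| Preferred-Item, additive | 1/3 | **1/2** for agent 1, or with the changed tie-break |

Two cases of the theorem of [1] are not improved. They are the exception in Theorem 1, and additive agents 2 and 3 under unmodified Preferred-Item. We do not claim that the additive factors are optimal.

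Section 7 adds a result for a different mechanism. If bids may propose a starting allocation, E-C-E gives 1/2-EF1 for any number of subadditive agents.

The idea of freezing a bundle by a high bid comes from the two-agent argument of [1, Lemma 4.2]. Our main new tool is Lemma 6: once one bundle is frozen, the deviator can take over an opponent's bundle together with that opponent's turn.

## 2. Describing deviations

We use the following standard facts throughout.

- The bundles of a run form three disjoint increasing *chains*, ending in the final bundles. The agent who adds $g$ to $X$ *creates* the bundle $X+g$.
- An agent with an empty bundle is on no cycle, so each agent's first pick starts a new chain.
- An agent's reported value for the bundle held never decreases. So an agent who holds, or does not envy, an existing bundle never envies it later.
- A bundle is not enlarged while it is envied.

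Fix agent $i$ ("she") and the bids of the two *opponents* (each "he"). Put $v=v_i$, and let $x$ be the largest value she can obtain. A set or item is *light* if its value is at most $x$, and *heavy* otherwise.

**Lemma 1** (essentially [1, Lemmas 4.8 and 4.9]). Under Best-Item, Preferred-Item and Oldest-First, every item available at a pick of $i$ is light, and no final bundle contains two heavy items.

*Proof.* Agent 1 makes the first pick. If $i=3$ and agent 2 envies that item, agent 2 makes the second pick whatever $i$ bids. Call these picks of the opponents *forced*. They precede every pick of $i$ and lie in different chains.

For any other item $h$, let her list $h$ first, bid $|M|+1$ on it, and bid 1 on every other item. She is selected right after the forced picks, takes $h$, and never envies again. So $h$ is light. ∎

A *play* is an execution in which $i$ makes her choices as she goes. Whenever a bundle is created, she gives it a real *rank* at least that of its predecessor in the chain. Empty bundles have rank 0. She envies exactly the bundles ranked above her own. She chooses her picks freely, except under Priority. Every run is a play, with reported values as ranks.

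Under Priority, Preferred-Item and Oldest-First, we call every play *admissible*. For Best-Item we use plays only in the subadditive model, and call a play admissible if:

- **(B1)** at her first pick she envies every nonempty bundle;
- **(B2)** she never envies a singleton created after her first pick.

**Lemma 2.** Every admissible play is the run of some bid.

*Proof.* Except under Best-Item, use an additive bid. For each created bundle $X+g$, bid $\operatorname{rank}(X+g)-\operatorname{rank}(X)$ on $g$. List her picks first, in order.

For Best-Item, let $H_0=\emptyset,H_1,\dots,H_K$ be her successive bundles. For a nonempty bundle $X$, let $\ell(X)$ be the largest $t$ such that $X=H_t$ or she envies $X$ while holding $H_{t-1}$. Put $\ell(X)=0$ if there is no such $t$. Let $Z$ be the union of the rank-0 bundles created before her first pick. Define $f(S)=0$ for $S\subseteq Z$, and otherwise
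$$f(S)=K+1+\max\bigl(\{0\}\cup\{\ell(X):X\setminus Z\subseteq S\}\bigr).$$
This function is monotone. It is subadditive because items of $Z$ do not affect it and its nonzero values lie in $[K+1,2K+1]$.

*Her edges are reproduced.* Bundles inside $Z$ have $\ell=0$. So for a bundle $X\not\subseteq Z$, only $X$ and its predecessors matter in the maximum. Suppose $X$ is present while she holds $H_t$. Each proper predecessor was unenvied when it was enlarged, so it has $\ell\le t$. For $t\ge1$ it follows that $f(H_t)=K+1+t$, and
$$f(X)>f(H_t)\iff \ell(X)>t\iff\text{she currently envies }X.$$
For $t=0$, both $f(X)>0$ and envy of $X$ are equivalent to $X\not\subseteq Z$.

*Her picks are reproduced.* If she picks $z$ while holding $H_t$, then $f(H_t+z)=K+2+t$. Let $g\ne z$ be available. If $f(H_t+g)>K+1+t$, then some later bundle $X$ in another chain has $X\setminus Z=\{g\}$ and $\ell(X)>0$. By (B1), that chain was empty at her first pick. So $X=\{g\}$, contradicting (B2). ∎

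**Lemma 3.** Every bundle that $i$ holds during an admissible play, or an admissible initial segment of a play, is light.

*Proof.* Suppose she acquires $X$. Raise its rank above all ranks used so far. Nothing changes before she acquires it: either she creates it, or she has envied it since its creation. From then on, give every new bundle its predecessor's rank. She never envies again, so she ends with a superset of $X$. Apply Lemma 2. ∎

**Lemma 4.** Consider a Best-Item run in which $i$ picks at least once, outside the exception of Theorem 1. Some admissible play has the same final allocation and satisfies:

- **(B3)** whenever a step starts with both opponents nonempty, she is nonempty or is selected.

*Proof.* Suppose first that some opponent is empty at her first pick. Then the run itself works. Condition (B3) is immediate. For (B1), either this is step 1 or she envies the only nonempty bundle. Condition (B2) holds because her first pick maximizes her reported singleton value.

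Otherwise $i=3$. Let $z$ be her first pick, and let $s$ be the step of agent 2's first pick. Choose $\varepsilon>0$ below all positive ranks. For every bundle created at step $s-1$ or later, replace rank 0 by $\varepsilon$. Agent 2 is still selected at step $s$. At step $s+1$ she envies both opponents, so she is selected. Let her pick $z$ now.

We check that the opponents then repeat the steps that originally preceded her pick. Neither envies $\{z\}$, since each made his first pick while $z$ was available. So she is on no cycle. Her edges are a subset of her original edges. If one opponent envied the other at such a step, he was selected and still is. Otherwise the graph was edgeless, as she was not selected, and it still is. The opponents' picks are unchanged, because they did not choose $z$.

We reach the state that originally followed her first pick, and continue as in the run. Conditions (B1)–(B3) hold. ∎

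## 3. Freezing and stealing

A heavy bundle $B$ is *frozen* in an admissible play if its rank exceeds all other ranks. By Lemma 3 she never holds $B$. So she always envies it, and it is never enlarged.

At any moment, write $q$ for the holder of $B$ and $p$ for the other opponent. The state is *good* if $p$ does not envy $B$ or $p>i$. A good state stays good, since envy of $B$ cannot reappear and a former holder of $B$ does not envy it.

At the start of a step the graph is acyclic, so $q$ does not envy $i$. Also $q$ is not a source. Hence:

> **(★)** At a step starting in a good state, $i$ is selected unless $p$ envies her.

**Lemma 5.** Let $B$ be frozen. At any moment of a step later than the one creating $B$, if $i$ envies only $B$, then $q$ does not envy $i$.

*Proof.* Otherwise there is a cycle, so a rotation follows. It cannot involve $i$, who would receive $B$. So it swaps $p$ and $q$. Thus $p$ envies $B$, and $q$ envies both other bundles.

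At the start of this step, $p$ already envied $B$. So $q$ held $B$ and was envied by both other agents. By acyclicity, $q$ envied nothing then. Only one bundle has been enlarged since, so $q$ envies at most one bundle, a contradiction. ∎

**Lemma 6 (stealing).** Let $B$ be frozen. Let $X$ be a nonempty bundle that $i$ never holds. Assume that $X$ is created after $B$, or is envied by $i$ at the end of the step creating $B$. Under Best-Item, assume also that $X$ is created after her first pick and is not a singleton.

If an opponent enlarges $X$ to $X+g$ at a step $s$ that is later than the creation of $B$ and starts in a good state, then $X+g$ is light.

*Proof.* Raise the rank of $X$ above all ranks except that of $B$. Nothing changes through the end of the step creating $B$. Afterwards, while the two plays agree, the new graph is the old one plus possibly an edge from $i$ to the holder of $X$.

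This edge changes no selection before step $s$, because she already has an outgoing edge and the holder of $X$ was not selected. It changes a rotation only if the rotated cycle uses it. At the start of step $s$ in the old play, the holder of $X$ envies $i$ by (★), so the new edge would close a cycle. Therefore the plays first differ before step $s$, at a rotation that gives her $X$ through the new edge.

At that moment she envies only $B$ in the old play. By Lemma 5, $q$ does not envy her bundle, so the rotation is the swap of $i$ and $p$. After it she holds $X$ and envies only $B$. Lemma 5, applied to the new play, shows that $q$ does not envy $X$ either.

So $q$ envies nothing, and both graphs are now acyclic.

- In the old play the edges are $i\to q$, $p\to i$, and possibly $p\to q$. Agent $p$ is the only source, so the next step is $s$.
- In the new play the edges are $i\to q$ and possibly $p\to q$. The state is good, because $p$ is better off than in the old play.

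Thus in the new play she is selected at step $s$ holding $X$, and can pick $g$. This holds under Priority too, as the step number is the same. Apply Lemma 3. ∎

**Lemma 7.** Let $R$ be an admissible play, satisfying (B3) under Best-Item, in which a heavy bundle $B$ is enlarged. Let $F$ follow $R$, except that $B$ is frozen. Then $F$ agrees with $R$ until the start of a step $\tau$ at which the state is good, $R$ selects an opponent, and $F$ selects $i$.

*Proof.* Freezing $B$ respects (B2), by Lemma 1. While the plays agree, the graph of $F$ is that of $R$ plus the edge $i\to q$. No rotation uses this edge, so the rotations agree. Since $F$ cannot enlarge $B$, there is a first step $\tau$ at which the selections differ. An extra outgoing edge cannot stop $i$ from being selected, so $R$ selects an opponent there.

If $R$ selects $p$, then $p$ is also a source in $F$, and $F$ must select $i$. The selection rule then implies that the state is good.

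If $R$ selects $q$, then $p$ does not envy $B$, so the state is good. If $p$ envied $i$, the graph of $R$ would have an edge, so the selected agent $q$ would have an outgoing edge. Whether it points to $i$ or to $p$, it would close a cycle in $F$. So $p$ does not envy $i$, and $F$ selects $i$ by (★). ∎

### Completing the play $F$

Let $C_0$ be the bundle of $p$ at step $\tau$. Give the bundle she creates at step $\tau$ a rank above all ranks except that of $B$. Give every later bundle its predecessor's rank. Except under Priority, we remain free to choose her picks.

This play is admissible. Under Best-Item, if step $\tau$ is her first pick, then $C_0=\emptyset$ by (B3), so (B1) holds.

From now on she envies only $B$ and takes part in no rotation. Let $D$ be her final bundle, which is light. The remaining chain grows one item at a time as $C_0\subset C_1\subset\dots\subset C_r$, and
$$M=B\cup D\cup C_r.\tag{1}$$
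Applying Lemma 6 to $C_{r-1}$ gives:

> **(2)** $C_r$ is light, or $r\le1$, or the mechanism is Best-Item with $C_0=\emptyset$ and $r=2$.

No rotation occurs from step $\tau$ until $C_0$ is enlarged, since a swap of $p$ and $q$ would use two edges already present at the start of step $\tau$. In particular, if $q$ envied $C_0$, it would never be enlarged. Hence:

> **(3)** If $r\ge1$, then $p$ creates $C_1$, and $q$ has no outgoing edge at the start of step $\tau$.

## 4. Heavy items under Priority

Under Priority she cannot choose her items, so Lemma 1 needs a replacement.

**Lemma 8.** Under Priority, no final bundle of any run contains two heavy items.

*Proof for $i=1$.* Suppose the final bundle $A_j$ of a run $R$ contains two heavy items. Let $B$ be the first heavy bundle of its chain. It contains at most one heavy item, so it is enlarged, and we may construct $F$.

The bundle $C_0$ is disjoint from $A_j$, because it lies in another chain of $R$. By (1) and (2), $r=1$ and $C_1=C_0+h$ with $h$ heavy. Let $s>\tau$ be the step of $h$. In $F$ she picks at steps $\tau,\dots,s-1$.

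Since $i=1$, the opponent selected by $R$ at step $\tau$ has an outgoing edge. By (3) he is $p$. He does not envy $i$, so he envies $B$.

There is a play that starts step $s-1$ with the same allocation as $F$ and selects $p$. If $s-1=\tau$, use $R$. Otherwise follow $F$, but rank the bundle she creates at step $s-2$ above $B$, so that only $p$ has an outgoing edge.

In this play, rank the bundle created at step $s-1$ above her own. Nobody envies her, because $F$ selects her at step $s-1$. So at step $s$ she is a source with an outgoing edge, and she receives $h$. This contradicts Lemma 3.

*Proof for $i\ne1$.* Write $g_s$ for the item of step $s$. In the *passive play* all ranks are 0, and she is never selected. To *mark* a bundle is to give it and its successors rank 1. Marks do not affect rotations while she is empty.

Suppose $s\ge2$ and $g_s$ is heavy. Mark the bundle $X$ created at step $s-1$ of the passive play. At step $s$ she is a source with an outgoing edge, yet by Lemma 3 she is not selected. Therefore:

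> **(4)** The agent selected at step $s$ has index less than $i$ and envies $X$. He is selected whether or not $X$ is marked.

Now let $g_s$ be the first heavy item, and let $B$ be the bundle created at step $s$ of the passive play. If $s\ge2$, let $X$ be as above. Freeze $B$, give her own bundles rank 2, and keep all other ranks 0. Suppose $g_t$ is heavy, with $t>s$. An opponent adds it to some bundle $Y$.

We claim that $Y=\emptyset$. Otherwise $Y$ was created after $B$, or $s\ge2$ and $Y=X$.

- Suppose she has not picked before step $t$. Then $Y$ was created at step $t-1$, or $Y=X$ and $t=s+1$. Marking $Y$ changes no earlier step, by (4) in the second case. It makes her the only source at step $t$, contradicting Lemma 3.
- Suppose she has picked before step $t$. The state was good at her first pick, since otherwise $p$ would have had priority. If $Y=X$, her first pick was at step $s+1$, and by (4) we may mark $X$ without changing any step. So Lemma 6 applies, and $Y+g_t$ is light, a contradiction.

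Thus $Y=\emptyset$. This forces $s=1$, since otherwise $X$ and $B$ would occupy both opponents' chains. So the only heavy items are $g_1$ and $g_t$, and $g_t$ is the first pick of the opponent $p\ne1$ in this play. It remains to show that $g_t$ starts a new chain in every run.

If $t=2$, then $p$ had priority over $i$. So $p=2$, $i=3$, and agent 2 envies $g_1$. He then receives $g_2$ in every run.

If $t>2$, she picked $S=\{g_2,\dots,g_{t-1}\}$. Agent 1 held the frozen bundle, so $f_1(S)\le f_1(g_1)$. Hence, in every run, agent 1 has no outgoing edge up to the start of step $t$. Applying (4) to step $t$ gives $i=3$ and $p=2$.

Agent 2 was not selected at steps $2,\dots,t-1$ but was selected at step $t$. So $f_2(g_1)=f_2(S-g_{t-1})=0<f_2(S)$. By subadditivity,
$$f_2(\{g_1,\dots,g_{t-2}\})=0<f_2(g_{t-1}).$$
In every run, agent 2 is therefore first selected at step $t$. ∎

## 5. The factor 1/3

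### Proof of Theorem 1

Let $R$ be the run of the best response, so that $v(A_i)=x$. Under Best-Item, if she never picks, then $x=0$, and Lemma 1 with subadditivity gives the claim. If she does pick, replace $R$ by the play of Lemma 4.

Fix $j\ne i$. We may assume that $A_j$ is heavy. Let $B$ be the first heavy bundle of its chain and $k$ the last item of $B$, so that $B-k$ is light. If $A_j=B$ we are done. Otherwise construct $F$.

**Claim.** Her picks in $F$ can be chosen so that $C_r$ is light or $|C_r\cap A_j|\le1$.

Since $C_0\cap A_j=\emptyset$, this follows from (2) unless the mechanism is Best-Item and $C_0=\emptyset$. In that case, consider the items available at step $\tau$.

Suppose at most one of them has positive value under $f_p$. Her bundle has $f_p$-value zero, since $p$ is empty and does not envy her. Let her pick the zero-valued items first. By subadditivity and (★), she receives all remaining items, so $C_r=\emptyset$.

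Otherwise let $y_1,y_2$ be the two best available single items for $p$, respecting the tie-breaking order. They cannot both lie in $A_j$. Indeed, in $R$, once one of them joins the chain of $B$, that chain cannot grow while $p$ is empty. So $p$ would make his first pick while the other is available, and would start a different chain with $y_1$ or $y_2$.

Choose $y\in\{y_1,y_2\}\setminus A_j$. In $F$, let her pick the other one first, and pick $y$ only if nothing else remains. If $p$ ever picks, his first pick is $y$. Now (2) proves the claim.

If $C_r$ is light, then (1) gives
$$A_j-k\subseteq(B-k)\cup D\cup C_r,$$
so $v(A_j-k)\le3x$. Otherwise $A_j$ is covered by the light sets $B-k$ and $D$, the item $k$, and at most one further item of $A_j$. By Lemma 1 or Lemma 8, at most one of these last two items is heavy. Removing the more valuable one leaves value at most $3x$. ∎

### Proof of Theorem 2

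Let $M=V\cup\{z,y_1,y_2\}$ with $|V|=8$. Agent 1 bids $f_1(S)=|S\cap V|$ and lists $V$ first. Agent 2 lists $z$, then $V$, then $y_1,y_2$. For nonempty $S$ he bids
$$f_2(S)=\begin{cases}4&\text{if }z\in S\text{ and }|S\cap V|\ge2,\\3&\text{otherwise, if }|S\cap V|\ge2\text{ or }\{y_1,y_2\}\subseteq S,\\2&\text{otherwise.}\end{cases}$$
Agent 3 has true valuation $v_3(S)=\max\{1,\lceil|S\cap V|/3\rceil\}$ for nonempty $S$. All these functions are monotone and subadditive.

Under Best-Item, the fixed item order is agent 2's list. Under Priority, it is one item of $V$, then $z,y_1,y_2$, then the rest of $V$. In every run, agent 1 first picks an item of $V$, and agent 2 then picks $z$.

*Agent 3 cannot obtain four items of $V$.* Suppose she does. Agent 1 did not envy that chain just before its fourth item of $V$ was added, so $|A_1\cap V|\ge3$. Hence $|A_2\cap V|\le1$ and $f_2(A_2)\le3$.

The chains of $A_1$ and $A_3$ each receive a third item of $V$. Just before this, such a chain has $f_2$-value at least 3, and value 4 if it starts with $z$. So $z\in A_2$, and agent 2 reaches value 3 while an item of $V$ is still available.

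Agent 2 holds the chain of $z$ throughout, since leaving it and returning would raise his value twice, from 2 to 4. So he himself picks $y_1$ and $y_2$ while an item of $V$ is available. This is impossible under each mechanism:

- Under Preferred-Item it contradicts his list.
- Under Best-Item the first of the two has marginal value zero and loses ties to $V$.
- Under Priority he has no outgoing edge at step 3, when $y_1$ is allocated.

Thus agent 3 cannot obtain value above 1.

*The equilibrium.* Let agent 3 bid additively 3 on $z$, 1 on each of $y_1,y_2$, and 0 on $V$, and let her list $y_1,y_2$ first. She picks $y_1$ and $y_2$ and then swaps with agent 2. The graph is edgeless from then on, so the outcome is $(V,\{y_1,y_2\},\{z\})$.

Take $v_1=f_1$ and $v_2(S)=|S\cap\{y_1,y_2\}|$. Every agent then plays a best response. But $v_3(A_3)=1$, while $v_3(A_1-g)=3$ for every $g\in A_1$. ∎

## 6. Additive valuations

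### Proof of Theorem 3(a)

Take $R,B,k$ as in the proof of Theorem 1, with $A_j\ne B$, and construct $F$. Let $c$ be the first available item on the list of $p$ at step $\tau$. In $F$, let her pick $c$ only if nothing else remains.

Suppose $M\setminus B$ is a union of two light sets. It contains $A_i$, which has value $x$, so $v(A_j\setminus B)\le x$. Hence $v(A_j-k)\le2x$. By (1) and (2), we may therefore assume that $C_r$ is heavy and $r\le1$.

Suppose next that $C_0\cap A_i=\emptyset$. Then $A_i\cup(A_j\setminus B)$ lies in $D$, apart from at most one item $h$. If $h$ is absent or light, then again $v(A_j\setminus B)\le x$. If $h$ is heavy, then $h\in A_j$, the item $k$ is light by Lemma 1, and $v((A_j\setminus B)-h)=0$. So $v(A_j-h)=v(B)\le2x$.

The remaining case is $\emptyset\ne C_0\subseteq A_i$ with $r=1$. If $R$ selected $p$ at step $\tau$, then (3) would give $C_1=C_0+c\subseteq A_i$, which is light. So $R$ selects $q$, and by (3) its graph is edgeless. Under Preferred-Item with $i=1$ this is impossible. Under Oldest-First it means that $C_0$ was created after $B$.

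Since $C_1$ is heavy, Lemma 6 shows that she held $C_0$ at some time before step $\tau$. She gave it up in a rotation, receiving a bundle $W$ of the third chain.

Let $F'$ be obtained from $F$ by ranking $C_0$ above everything except $B$. The two plays agree until just before that rotation. To see this, note that nothing changes before she acquires $C_0$. While she holds it, only her edge to the third chain can be deleted. Every step starting in that period enlarges the third chain, so this edge is absent at selections, and no earlier rotation of the period uses it.

Fix the names $p,q$ at the moment of that rotation. By Lemma 5 for $F'$, agent $q$ does not envy $C_0$. So the rotation in $F$ swaps $i$ and $p$, and $f_p(W)<f_p(C_0)$. Nobody envies $C_0$ afterwards, so $p$ keeps it until step $\tau$. As the graph of $R$ is edgeless there,
$$f_p(C_0)\ge f_p(B).\tag{5}$$
Right after the swap in $F$, the state is therefore good. By Lemma 5 there is no further cycle. By (★), she could now keep adding items of her choice to $W$ for as long as its $f_p$-value is at most $f_p(C_0)$.

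Complete $F'$ by giving every new bundle its predecessor's rank. The final bundles are $B$, her own light bundle, and some $W'\supseteq W$. We show that $W'$ is light. If $W'=W$, this follows from Lemma 3. Otherwise write $W'=X+g$, where $g$ is its last item.

- If $f_p(X)\le f_p(C_0)$, she could have built $X+g$ herself after the swap in $F$. Lemma 3 applies.
- Otherwise $X\ne W$, so an opponent creates $X$ after $B$. The holder of $X$ does not envy $B$: for $p$ this follows from (5), and $q$ has already held $B$. So the state is good when $X$ is enlarged, and Lemma 6 applies.

Thus $M\setminus B$ is a union of two light sets, which completes the proof. ∎

### Proof of Theorem 3(b)

Here we use explicit additive bids instead of plays. Fix a nonempty $A_j$, and set $v$ to zero outside $A_i\cup A_j$. Her bid remains a best response of value $x$. Let $\mu=\max_{g\in A_j}v(g)$. It suffices to prove $v(M)\le\frac{11}3x+\mu$, so suppose this fails.

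If she bids an additive function $u\le v$, the $u$-value of her bundle never exceeds $x$. Hence:

> **(6)** Under such a bid, every bundle has $u$-value at most $x$ just before it is enlarged.

Consider the run in which she bids $v$. Let $M'$ be the set available at her first pick, or $\emptyset$ if she never picks. Let $t_1\ge t_2\ge t_3$ be the three largest item values in $M'$, padded with zeros. Then $t_1\le x$.

Before her first pick, each chain has at most one item of positive value. So if a final bundle has two positive items, its last positive item lies in $M'$ and is not her first pick.

Suppose some opponent ends with at most one positive item. Heavy items lie in $A_j$, so by Lemma 1 there is at most one. By (6),
$$v(M)\le x+\max(x,\mu)+(x+t_2).$$
If $t_2\le\mu$, this is at most $3x+\mu$. If $t_2>\mu$, the top two items of $M'$ lie in $A_i$, so $t_2\le x/2$ and the bound is at most $\frac72x$. Both contradict our assumption.

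So both opponents end with at least two positive items, and (6) gives $v(M)\le3x+t_2+t_3$. Hence $t_2+t_3>\frac23x+\mu$.

If $t_2>\mu$, then $t_2\le x/2$, so also $t_3>\mu$. The top three items then lie in $A_i$, giving $t_2+t_3\le\frac23x$, a contradiction. Therefore
$$t_2\le\mu\qquad\text{and}\qquad t_3>\tfrac23x.$$

Note that an opponent who made his first pick while an item was available never afterwards envies that single item.

**Case $i\ne1$.** At her first pick at most one opponent is empty. If there is one, let $e$ be his best item in $M'$. Choose two of the top three items of $M'$, both different from $e$. Let her bid 2 on each of them, 3 on each positive item outside $M'$, and 0 elsewhere.

The run is unchanged until her first pick. She takes one chosen item and keeps her edges. Only an empty opponent can envy her. If he does, he picks $e$ and stops envying her, and nobody envies $\{e\}$. The graph is then as it was at her first pick, except that he may have lost his edge to agent 1, whom she still envies.

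So she is selected again and takes the other chosen item. Her bid value is now 4, and no other bundle ever exceeds 3. She keeps true value above $\frac43x$, a contradiction.

**Case $i=1$.** Here $M'=M$. Let $e_2$ be agent 2's best item, and $e_3$ agent 3's best item in $M-e_2$. Let $b$ be her most valuable item outside $\{e_2,e_3\}$, and put $\beta=v(b)\ge t_3$. For small $\varepsilon>0$, let her bid
$$u(b)=\beta,\qquad u(g)=(1-\varepsilon)\min\{v(g),\beta\}\quad(g\ne b).$$

She picks $b$ first. The opponents who envy $\{b\}$ pick next, once each and in index order. Each gets an item that he values at least as much as $b$. From then until her second pick she is unenvied, so she is selected as soon as she envies someone. Before her second pick, therefore, at most one opponent bundle exceeds $u$-value $\beta$, and its $u$-value is at most $2\beta$.

If she has a second pick, every item then available has $u$-value at most $x-\beta$. By (6), any bundle enlarged from then on ends with $u$-value at most $2x-\beta$. Since $\beta\le2x-\beta\le2\beta$, in all cases
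$$u(M)\le x+(2x-\beta)+2\beta=3x+\beta.$$
Only $e_2$ and $e_3$ can have true value above $\beta$. Letting $\varepsilon\to0$ gives
$$v(M)\le3x+t_1+\max(t_2-\beta,0).$$
As $\mu\ge t_2$, we get $v(M)-\mu\le3x+t_1-\min(t_2,\beta)<\frac{10}3x$, a contradiction. ∎

## 7. Any number of agents, with proposed starts

Theorem 2 and the four-agent impossibility of [1] concern the mechanisms above. Both barriers can be passed with a larger bid space.

Let each of $n$ agents also submit an integer and a partial allocation. Take the proposal with the largest integer, breaking ties by index. If it is not EF1 for the reported valuations, replace it by the empty allocation. Eliminate cycles and complete it by E-C-E. The output is always EF1 for the reports [2].

The integer device is standard in implementation theory [5], and we make no claim that equilibria exist. The discarding step below is inspired by [6].

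**Theorem 4.** In this mechanism, for every $n$, a best response of a monotone subadditive agent $i$ gives an allocation that is 1/2-EF1 for $i$.

*Proof.* Suppose some partial allocation gives her $S$ and is EF1 for every other agent's report. She can propose it with the largest integer and report the zero valuation. She then ends with a superset of $S$, so $S$ is light.

Let $A$ be the output, fix $j\ne i$, and split $A_j$ into two parts $L,L'$. We show that one part is light. Discard $A_i$. Every agent $a\ne i,j$ keeps $A_a$, and $j$ is *waiting*. Repeat the following for the waiting agent $a$.

- If $\max\{f_a(L),f_a(L')\}\ge f_a(P-g)$ for every currently assigned bundle $P$ and every $g\in P$, give $a$ the part he prefers, give $i$ the other part, and stop.
- Otherwise choose $P$ and $g$ maximizing $f_a(P-g)$. Give $P-g$ to $a$ and discard $g$. The former holder of $P$ is now waiting.

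Assigned bundles only shrink, so the process stops. Every assigned agent remains EF1, by his report, towards $L$, $L'$ and all assigned bundles. The last waiting agent is EF1 by the stopping condition. So the part given to $i$ is light.

If $A_j$ is heavy, order its items and let $L$ be the first heavy prefix, with last item $g$. Then $L-g$ and $A_j\setminus L$ are both light. Hence $v(A_j-g)\le2x$. ∎
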